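# Every Čech-complete space is subcompact

Claude

*Autonomous unpublished manuscript*

### Formal balls, domain models and de Groot's problem

**Abstract.** We prove that every Čech-complete space is subcompact, and that a $G_\delta$ subspace of a subcompact space need not be subcompact. This answers two questions going back to de Groot (1963). More precisely, the $G_\delta$ subspaces of subcompact spaces are exactly the regular spaces with a domain model. We also answer the questions of Goubault-Larrecq and Ng on quasi-ideal models, and show that the retracts of continuous Yoneda-complete quasi-metric spaces are exactly the sober convergence Choquet-complete spaces. All results are in ZFC.

## 1. Introduction

A metric space is complete exactly when its formal balls form a directed-complete poset [8]. Goubault-Larrecq and Ng [11] used formal balls to show that continuous Yoneda-complete quasi-metric spaces are sober, are convergence Choquet-complete, and have quasi-ideal models. They asked whether the last result has a converse, and which spaces have such models.

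These questions are instances of a general problem: which complete spaces can be described by an order-complete system of approximations to their points?

A formal ball is only a name for a set, and the order between names is stricter than inclusion. An older and more demanding form of the problem requires the approximations to be actual open sets. Following de Groot [12], a regular space is **subcompact** if it has a base $\mathcal B$ such that every regular filter base $\mathcal F\subseteq\mathcal B$ has nonempty intersection. Here $\mathcal F$ is *regular* if for all $F,G\in\mathcal F$ there is $H\in\mathcal F$ with $\overline H\subseteq F\cap G$.

De Groot proved that subcompact spaces are Baire, that they are closed under products, and that a metrizable space is subcompact exactly when it is completely metrizable. To our knowledge, two basic questions have remained open since (see [2, 9, 10, 15]).

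1. Is every Čech-complete space subcompact?
2. Is every $G_\delta$ subspace of a subcompact space subcompact?

### Previous results

Bennett and Lutzer proved that subcompact spaces have domain models [3], and that having a domain model passes to $G_\delta$ subspaces [1]. So Čech-complete spaces have systems of formal approximations. This does not answer Question 1, because Fleissner and Yengulalp found a space with a domain model that is not subcompact [10].

Question 1 was known to have a positive answer for the following Čech-complete spaces:

- those with a dense subspace that is a countable union of closed subcompact subspaces, and $G_\delta$ subspaces of dyadic compacta (van Mill and Tkachuk [15]);
- generalized ordered spaces [10] and monotonically normal spaces (Önal and Vural [16]);
- scattered spaces, which are subcompact whenever they are regular (Fleissner, Tkachuk and Yengulalp [9]).

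It was open even for the complement of a countable set in a compact Hausdorff space [9]. That case was known when the compact space is linearly ordered, $\omega$-monolithic or countably tight [9, 15].

Spaces with quasi-ideal models were characterized in the countably based case in [11, Theorem 8.18]. De Brecht, Goubault-Larrecq, Jia and Lyu [5] asked whether every sober convergence Choquet-complete space is domain-complete. Xi, Shen, Ho and Zhao [19] recently proved that such a space has a domain model if it is $T_1$.

### New results

The terms used below are defined in Section 2. The main result answers Question 1.

**Theorem A.** *Every Čech-complete space is subcompact. More generally, every partition-complete space and every compactly Choquet-complete space has a base $\mathcal B$ such that every filter base contained in $\mathcal B$ has a cluster point. If the space is regular, it is therefore subcompact.*

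The general statement covers all scattered spaces. By [5, Proposition 9.1], it also covers all $G_\delta$ subspaces of locally compact sober spaces, and hence all continuous Yoneda-complete quasi-metric spaces.

The second result answers Question 2 and identifies the gap between formal and actual approximations.

**Theorem B.** *For a regular space $X$, the following are equivalent:*

1. *$X$ has a domain model;*
2. *$X$ is a closed $G_\delta$ retract of a subcompact space;*
3. *$X$ is a $G_\delta$ subspace of a subcompact space;*
4. *$X$ is a retract of a subcompact space.*

*Moreover, some zero-dimensional subcompact space has a closed $G_\delta$ retract that is not subcompact.*

The third result answers the questions of [11]. Retracts are topological throughout.

**Theorem C.**

1. *A space is sober and convergence Choquet-complete if and only if it is a retract of a continuous Yoneda-complete quasi-metric space. The latter can be chosen algebraic.*
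2. *A space has a quasi-ideal model if and only if it is domain-complete. For a regular space, these conditions are equivalent to convergence Choquet-completeness.*
3. *The ordinal space $\omega_1$ has a quasi-ideal model, but is not homeomorphic to any continuous Yoneda-complete quasi-metric space.*

Thus the question of [5] has a positive answer for regular spaces, and a positive answer up to retracts for all spaces. The first equivalence in C(2) is an elementary extension of constructions in [11, 13] and may be folklore.

We do not settle the question of [5] for non-regular spaces, or the variant of Question 2 for *dense* $G_\delta$ subspaces.

## 2. Definitions

Spaces are nonempty, and "regular" includes $T_1$. A *filter base* is a nonempty family $\mathcal F$ of nonempty sets such that the intersection of any two members contains a member. Its *cluster points* are the points of $\bigcap_{F\in\mathcal F}\overline F$. For a regular filter base, this set equals $\bigcap\mathcal F$.

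**Covers.** A space is *Čech-complete* if it is a $G_\delta$ subspace of a compact Hausdorff space.

A cover $\mathcal U$ of $X$ is *exhaustive* if every nonempty $S\subseteq X$ has a nonempty relatively open subset of the form $S\cap U$ with $U\in\mathcal U$. Every open cover is exhaustive.

A sequence of covers $(\mathcal U_n)$ is *complete* if a filter base has a cluster point whenever, for each $n$, one of its members lies inside a member of $\mathcal U_n$. A space is *partition-complete* if it has a complete sequence of exhaustive covers (see [14]).

Scattered spaces are partition-complete, using the cover by singletons. So are Čech-complete spaces. Indeed, let $X=\bigcap_nG_n$ with each $G_n$ open in a compact Hausdorff space $K$, and put
$$\mathcal U_n=\{O\cap X: O\text{ open in }K,\ \operatorname{cl}_KO\subseteq G_n\}.$$
A filter base as in the definition has a cluster point in $K$, and that point lies in every $G_n$.

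**Games.** In round $n$ of the *strong Choquet game*, player $\beta$ chooses a point $x_n$ and an open set $V_n$ with $x_n\in V_n\subseteq U_{n-1}$, where $U_{-1}=X$. Player $\alpha$ replies with an open set $U_n$ such that $x_n\in U_n\subseteq V_n$.

The space is *convergence Choquet-complete* [7] if $\alpha$ has a strategy that always makes $(U_n)$ a neighbourhood base of a point. It is *compactly Choquet-complete* [5] if $\alpha$ can always make $(U_n)$ a neighbourhood base of a nonempty compact set.

**Domains.** A *domain* is a continuous dcpo with its Scott topology, and $\ll$ is its way-below relation. A space has a *domain model* if it is homeomorphic to the space of maximal elements of a domain. It is *domain-complete* if it is homeomorphic to a $G_\delta$ subspace of a domain.

A *quasi-ideal domain* is an algebraic domain in which every element below a finite element is finite. It is a *quasi-ideal model* of its subspace of non-finite elements.

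**Quasi-metric spaces.** We follow [11]. Formal balls $(x,r)\in X\times[0,\infty)$ are ordered by $(x,r)\le(y,s)$ iff $d(x,y)\le r-s$. A quasi-metric space is *continuous Yoneda-complete* iff its formal balls form a domain [11, Theorem 3.7]. It always carries the *$d$-Scott topology*, induced from the Scott topology by $x\mapsto(x,0)$.

**Transitive relations.** Let $\prec$ be a transitive relation on a set $Q$. A set $D\subseteq Q$ is *$\prec$-directed* if it is nonempty and, for all $q,q'\in D$ (possibly equal), some $r\in D$ satisfies $q\prec r$ and $q'\prec r$.

We write $Q^\sharp$ for the poset $Q\times\omega$ with strict order
$$(q,m)<(r,n)\iff q\prec r\text{ and }m<n.$$
The *level* of $(q,m)$ is $m$. Levels play the role of the halving radii in [11, Section 8], a device that goes back to Martin [13].

## 3. Proof of Theorem A

Let $\kappa$ be an ordinal, and order $\kappa^n$ and $\kappa^\omega$ lexicographically. Each $\kappa^n$ is well-ordered, and restriction to an initial segment preserves $\le$. For a map $p:X\to\kappa^\omega$, write $p_n(x)=p(x)|n$.

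Call $p$ a **complete ranking** if it satisfies the following conditions.

- **(R1)** For all $x$ and $n$, there is a neighbourhood of $x$ on which $p_n\le p_n(x)$.
- **(R2)** If $\mathcal F$ is a filter base and $b\in\kappa^\omega$ satisfies $b|n\in p_n[F]$ for all $F\in\mathcal F$ and all $n$, then $\mathcal F$ has a cluster point.

By (R1), the sets $\{y:p_n(y)\le s\}$ and $\{y:p_n(y)<s\}$ are open for every $s\in\kappa^n$.

We obtain rankings by choosing first members of well-ordered covers, a classical technique of Wicke and Worrell [18]. The new step is Lemma 3.2.

**Lemma 3.1.** *Every partition-complete space and every compactly Choquet-complete space has a complete ranking.*

*Proof.* (a) Let $(\mathcal U_n)$ be a complete sequence of exhaustive covers. For each $n$, choose $U_{n,\xi}\in\mathcal U_n$ by transfinite recursion so that its trace on $X\setminus\bigcup_{\eta<\xi}U_{n,\eta}$ is nonempty and relatively open. Stop when $X$ is covered. By induction on $\xi$, every union $\bigcup_{\eta<\xi}U_{n,\eta}$ is open.

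Let $p(x)(n)$ be the least $\xi$ with $x\in U_{n,\xi}$. The set
$$\{y:p(y)(k)\le p(x)(k)\text{ for all }k<n\}$$
is an open neighbourhood of $x$, which gives (R1).

For $\mathcal F$ and $b$ as in (R2), the sets $F\cap p_n^{-1}(b|n)$ form a filter base. Since $F\cap p_{n+1}^{-1}(b|(n+1))\subseteq U_{n,b(n)}$, this filter base has a cluster point. That point is also a cluster point of $\mathcal F$.

(b) Fix a strategy for $\alpha$ witnessing compact Choquet-completeness, and enumerate $X=\{x_\xi:\xi<\kappa\}$. To certain finite sequences $s$ of ordinals we attach a partial play and an open set $W_s$.

The empty sequence receives the empty play and $W_\emptyset=X$. If $W_s$ is defined and $x_\xi\in W_s$, let $\beta$ continue the play of $s$ with $(x_\xi,W_s)$, and let $W_{s^\frown\xi}$ be $\alpha$'s reply. The sets $W_{s^\frown\xi}$ have union $W_s$.

Recursively, let $p(x)(n)$ be the least $\xi$ such that $W_{p_n(x)^\frown\xi}$ is defined and contains $x$. Then
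$$x\in W_{p_n(x)},\qquad\text{and}\qquad p_n(y)\le p_n(x)\ \text{ for all }y\in W_{p_n(x)}.\tag{1}$$
To see the inequality, suppose that $p(y)$ and $p(x)$ first differ at $k<n$. Since $y\in W_{p_{k+1}(x)}$, minimality gives $p(y)(k)<p(x)(k)$. This proves (R1).

Let $\mathcal F$ and $b$ be as in (R2). The sets $W_{b|n}$ are all defined, and each meets every member of $\mathcal F$. They come from a single play, so they form a neighbourhood base of a compact set $K$.

If $\mathcal F$ had no cluster point, the sets $X\setminus\overline F$ would form a directed open cover of $K$. One of them would contain $K$, and hence some $W_{b|n}$. This is a contradiction. ∎

Fix a complete ranking $p$. Call a nonempty set $A\subseteq X$ **topped** if, for every $n$, the set $p_n[A]$ has a largest element $m_n(A)$. In that case $m_{n+1}(A)|n=m_n(A)$. We do not require $p[A]$ itself to have a largest element.

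**Lemma 3.2.** *The topped open sets form a base of $X$.*

*Proof.* Let $U$ be open and $x\in U$. We find a topped open set $B$ with $x\in B\subseteq U$.

*Case 1.* Suppose there are $y\in U$ with $p(y)\ge p(x)$, and $n\in\omega$, such that no $y'\in U$ satisfies both $p_n(y')=p_n(y)$ and $p(y')>p(y)$. Put
$$B=\{y'\in U:p_n(y')\le p_n(y)\}.$$
This set is open and contains $x$ and $y$. Moreover, $p(y)$ is the largest element of $p[B]$, so $B$ is topped.

*Case 2.* Suppose there are no such $y$ and $n$. Put $y_0=x$ and $n_0=0$. Given $n_i$ and $y_i\in U$ with $p(y_i)\ge p(x)$, choose $y_{i+1}\in U$ with
$$p_{n_i}(y_{i+1})=p_{n_i}(y_i)\qquad\text{and}\qquad p(y_{i+1})>p(y_i).$$
Then choose $n_{i+1}>n_i$ with $p_{n_{i+1}}(y_{i+1})>p_{n_{i+1}}(y_i)$.

Each of the finite sequences $p_{n_i}(y_i)$ extends the previous one. Let $z\in\kappa^\omega$ be their union, and put
$$B=\{y\in U:p(y)<z\}=\bigcup_n\{y\in U:p_n(y)<z|n\}.$$
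The set $B$ is open. It contains every $y_i$, and in particular $x$, because
$$p_{n_{i+1}}(y_i)<p_{n_{i+1}}(y_{i+1})=z|n_{i+1}.$$
Every $y\in B$ satisfies $p_n(y)\le z|n$, and equality holds for $y=y_i$ once $n_i\ge n$. So $B$ is topped. ∎

**Lemma 3.3.** *Every filter base $\mathcal F$ of topped sets has a cluster point.*

*Proof.* Since $\kappa^n$ is well-ordered, $b_n=\min\{m_n(F):F\in\mathcal F\}$ exists. Choose $F_n\in\mathcal F$ attaining it. Then $m_n(G)=b_n$ for every $G\in\mathcal F$ contained in $F_n$.

Taking $G\subseteq F_n\cap F_{n+1}$ shows that $b_{n+1}|n=b_n$. Let $b=\bigcup_nb_n$.

Given $F\in\mathcal F$ and $n$, choose $G\in\mathcal F$ with $G\subseteq F\cap F_n$. Then $b|n=m_n(G)\in p_n[F]$. So (R2) applies. ∎

The three lemmas prove Theorem A, with $\mathcal B$ the family of topped open sets. ∎

## 4. Proof of Theorem B

We use a description of domain models modelled on that of Fleissner and Yengulalp [10]. A **formal base** of $X$ consists of a set $Q$, a transitive relation $\prec$ on $Q$, and a base $(U_q)_{q\in Q}$ of nonempty open sets, such that:

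- **(F1)** $q\prec r$ implies $U_r\subseteq U_q$;
- **(F2)** for each $x\in X$, the set $\{q:x\in U_q\}$ is $\prec$-directed;
- **(F3)** $\bigcap_{q\in D}U_q\ne\emptyset$ for every $\prec$-directed $D\subseteq Q$.

If $X$ is the space of maximal elements of a domain, then $X$ has a formal base. Take $U_q=\{x\in X:q\ll x\}$, keep those $q$ for which this set is nonempty, and let $\prec$ be $\ll$. Interpolation gives (F2), and a maximal element above $\sup D$ witnesses (F3).

### 4.1. Turning a formal base into an actual one

We add the names to the space as isolated points. Inclusion between basic open sets then records the formal order.

**Proposition 4.1.** *A regular space $X$ with a formal base is a closed $G_\delta$ retract of a subcompact space $Y$. If every $U_q$ is clopen, then $Y$ is zero-dimensional.*

*Proof.* For $a=(q,n)\in Q^\sharp$, write $U_a=U_q$. Put
$$Y=X\sqcup Q^\sharp,\qquad N(a)=U_a\cup\{b\in Q^\sharp:b\ge a\}.$$
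Then $a\le b$ implies $N(b)\subseteq N(a)$. Conversely, $N(b)\subseteq N(a)$ implies $a\le b$, since $b\in N(b)$.

Conditions (F1) and (F2) give the following fact.

> $(*)$ If $x\in U_a\cap U_b$, $O$ is a neighbourhood of $x$ in $X$, and $n\in\omega$, then there is $c\ge a,b$ of level greater than $n$ with $x\in U_c\subseteq O$.

Hence the sets $N(a)$ and the singletons $\{a\}$, for $a\in Q^\sharp$, form a base $\mathcal B$ of a topology on $Y$. This topology induces the given one on $X$, and $X$ is closed in $Y$.

By $(*)$, each set $Q\times\{0,\dots,n\}$ is closed and discrete in $Y$. So $X$ is a $G_\delta$ subset of $Y$, each singleton $\{a\}$ is clopen, and $Y$ is $T_1$.

Fix $X$ pointwise and send each $a\in Q^\sharp$ to some point of $U_a$. This map sends $N(a)$ into $U_a$, so it is a continuous retraction of $Y$ onto $X$.

*Regularity.* If $U_a\cap U_b=\emptyset$, then $N(a)\cap N(b)=\emptyset$, because any $c\ge a,b$ would satisfy $\emptyset\ne U_c\subseteq U_a\cap U_b$. Consequently
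$$\operatorname{cl}_YN(a)=N(a)\cup\operatorname{cl}_XU_a.$$
Given $x\in U_a$, use $(*)$ and the regularity of $X$ to find $c\ge a$ with $x\in U_c$ and $\operatorname{cl}_XU_c\subseteq U_a$. Then $\operatorname{cl}_YN(c)\subseteq N(a)$. So $Y$ is regular. The same formula shows that $N(a)$ is clopen whenever $U_a$ is.

*Subcompactness.* Let $\mathcal F\subseteq\mathcal B$ be any filter base. If $\mathcal F$ contains a singleton, its intersection is nonempty.

Otherwise, $D=\{a:N(a)\in\mathcal F\}$ is directed in $Q^\sharp$. If $D$ has a largest element, that element belongs to $\bigcap\mathcal F$. If not, any two members of $D$ have a strict upper bound in $D$. The projection of $D$ to $Q$ is then $\prec$-directed, and (F3) gives a point of $\bigcap\mathcal F$. ∎

This proves (1)⇒(2) in Theorem B. Clearly (2) implies (3) and (4).

The implications (3)⇒(1) and (4)⇒(1) follow from three published results: subcompact spaces have domain models [3], and having a domain model passes to $G_\delta$ subspaces [1] and to retracts [17]. The counterexample below does not use these results.

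### 4.2. The counterexample

By Proposition 4.1, it suffices to find a Hausdorff space that has a formal base of clopen sets and is not subcompact. Our space is a variant of Debs's [6], whose method was also used in [10].

Let $C=2^\omega$, and let $\Phi$ be the set of functions from countable ordinals to $C$. Put
$$X=\{(z,f)\in C\times C^{\omega_1}:z\notin\operatorname{ran}f\}.$$
For $s\in2^{<\omega}$ and $\varphi\in\Phi$, let
$$[s,\varphi]=\{(z,f)\in X:s\subseteq z,\ \varphi\subseteq f\}.$$
These sets form a base of clopen sets for a Hausdorff topology on $X$.

Suppose $g$ maps an ordinal $\le\omega_1$ to $C$, and $z\notin\operatorname{ran}g$. Then $g$ extends to an $f$ with $(z,f)\in X$: use a constant value different from $z$ on the remaining coordinates. In particular, every $[s,\varphi]$ is nonempty.

**Lemma 4.2.** *$X$ has a formal base of clopen sets.*

*Proof.* For each $\varphi\in\Phi$, write $\operatorname{ran}\varphi$ as an increasing union of finite sets $R_k(\varphi)$, $k\in\omega$.

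Let $Q$ consist of the pairs $(s,F)$ where $s\in2^{<\omega}$ and $F$ is a nonempty finite chain in $(\Phi,\subseteq)$. Put $U_{(s,F)}=[s,\bigcup F]$. Declare $(s,F)\prec(t,G)$ when

- $s\subsetneq t$ and $F\subseteq G$, and
- no member of $\bigcup_{\varphi\in F}R_{|s|}(\varphi)$ extends $t$.

This relation is transitive and satisfies (F1).

For (F2), let $(z,f)\in U_{(s,F)}\cap U_{(s',F')}$. Since $z\notin\operatorname{ran}f$, the pair $(z|n,F\cup F')$ is above both $(s,F)$ and $(s',F')$ for large $n$. Its open set contains $(z,f)$.

For (F3), let $D$ be $\prec$-directed. The first coordinates of its members have a union $z\in C$. The functions occurring in its second coordinates have a union $g$, defined on an ordinal $\le\omega_1$.

Let $w\in\operatorname{ran}g$. By directedness, there are $(s,F)\prec(t,G)$ in $D$ and $\varphi\in F$ with $w\in R_{|s|}(\varphi)$. Then $z$ extends $t$ and $w$ does not. So $z\notin\operatorname{ran}g$, and extending $g$ gives a point of $\bigcap_{q\in D}U_q$. ∎

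**Lemma 4.3.** *$X$ is not subcompact.*

*Proof.* Let $\mathcal B$ be any base of $X$. For $s\subsetneq t$, let $E(s,t)$ be the set of those $\varphi\in\Phi$ for which there are $\psi\supseteq\varphi$ in $\Phi$ and $B\in\mathcal B$ with
$$[t,\psi]\subseteq B\subseteq[s,\varphi].$$
Each $E(s,t)$ is closed under taking initial segments. Since $\mathcal B$ is a base, $\Phi=\bigcup_{t\supsetneq s}E(s,t)$ for every $s$.

*Claim.* For all $s$ and $\varphi$, there are $t\supsetneq s$ and $\varphi'\supseteq\varphi$ such that every extension of $\varphi'$ in $\Phi$ lies in $E(s,t)$.

Suppose not, and list the proper extensions of $s$ as $t_0,t_1,\dots$. We can then choose $\varphi\subseteq\psi_0\subseteq\psi_1\subseteq\cdots$ with $\psi_k\notin E(s,t_k)$. The union of the $\psi_k$ belongs to $\Phi$ but to no $E(s,t_k)$. This contradiction proves the claim.

By the claim, there are $s_0\subsetneq s_1\subsetneq\cdots$ and $\varphi_0\subseteq\varphi_1\subseteq\cdots$ such that every extension of $\varphi_{n+1}$ lies in $E(s_n,s_{n+1})$. Let $z=\bigcup_ns_n$. Let $\chi_0$ be obtained from $\bigcup_n\varphi_n$ by appending the value $z$.

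Recursively choose $\chi_{n+1}\supseteq\chi_n$ and $B_n\in\mathcal B$ with
$$[s_{n+1},\chi_{n+1}]\subseteq B_n\subseteq[s_n,\chi_n].$$
This is possible because $\chi_n$ extends $\varphi_{n+1}$. The bracketed sets are nonempty and clopen, so $\overline{B_{n+1}}\subseteq B_n$, and the $B_n$ form a regular filter base.

A point in every $B_n$ would have the form $(z,f)$ with $\chi_0\subseteq f$. Then $z\in\operatorname{ran}f$, which is impossible. So $\bigcap_nB_n=\emptyset$. ∎

This completes the proof of Theorem B.

## 5. Proof of Theorem C

### 5.1. Retracts: part (1)

**Retracts have the two properties.** A continuous Yoneda-complete space $Z$ is sober and convergence Choquet-complete [11, Proposition 4.1, Theorem 4.3]. Let $r:Z\to X$ and $e:X\to Z$ be continuous with $re=\mathrm{id}_X$. Retracts of sober spaces are sober, so it remains to transfer the strategy.

When $\beta$ plays $(x_n,V_n)$ in $X$, simulate the move $(e(x_n),\,r^{-1}[V_n]\cap W_{n-1})$ in $Z$, with $W_{-1}=Z$. Let $W_n$ be the reply in $Z$, and play $U_n=e^{-1}[W_n]$ in $X$. All these moves are legal.

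The $W_n$ form a neighbourhood base at some $z\in Z$, and $r(z)\in V_{n+1}\subseteq U_n$ for all $n$. For each open $O\ni r(z)$, some $W_n$ lies in $r^{-1}[O]$, and then $U_n\subseteq O$. So $(U_n)$ is a neighbourhood base at $r(z)$.

**The converse.** We recall the definitions needed.

- A net $(x_i)$ is *Cauchy* if for each $\varepsilon>0$ there is $i_0$ with $d(x_i,x_j)<\varepsilon$ whenever $i_0\le i\le j$.
- Its *$d$-limit* is a point $x$ with $d(x,y)=\limsup_i d(x_i,y)$ for all $y$. The space is *Yoneda-complete* if every Cauchy net has a $d$-limit.
- A point $a$ is *$d$-finite* if $d(a,x)=\liminf_i d(a,x_i)$ for every Cauchy net with $d$-limit $x$.
- The space is *algebraic* if every point is the $d$-limit of a Cauchy net of $d$-finite points.

An algebraic Yoneda-complete space is continuous, and its open balls with $d$-finite centres form a base of its $d$-Scott topology [11, Lemma 5.7, Proposition 5.14, Theorem 5.16, Proposition 5.18].

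Let $X$ be sober, and fix a strategy for $\alpha$ witnessing convergence Choquet-completeness. As in [19], we build points from partial plays. We define *terms* $t$ inductively. Each has a height $h(t)$ and a partial play whose last move is an open set $U_t$ chosen by $\alpha$.

- Each opening move $(x,V)$ is a term of height $0$. Its play is that move followed by $\alpha$'s reply.
- If $t,u$ are terms and $x\in U_t\cap U_u$, then $\langle t,u,x\rangle$ is a term of height $1+\max(h(t),h(u))$. Its play continues that of $t$ with the move $(x,U_t\cap U_u)$ and $\alpha$'s reply.

Let $Z$ consist of the sets $S$ of terms that contain a term of height $0$ and satisfy
$$\text{for all }t,u\in S\text{ there is }x\text{ with }\langle t,u,x\rangle\in S.\tag{2}$$
Define a quasi-metric on $Z$ by
$$d(S,S')=\sup\{2^{-h(t)}:t\in S\setminus S'\},\qquad\sup\emptyset=0.$$
Write $S^n=\{t\in S:h(t)\le n\}$. Then $d(S,S')<2^{-n}$ if and only if $S^n\subseteq S'$.

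*Completeness.* Let $(S_i)$ be a Cauchy net, and let $S$ be the set of terms that eventually belong to $S_i$. For each $n$, the net $(S_i^n)_i$ is increasing from some index on, with union $S^n$.

Condition (2) for terms of height at most $n$ involves only terms of height at most $n+1$. Hence $S\in Z$.

For any $S'\in Z$, the statement "$S_i^n\subseteq S'$" eventually has the same truth value as "$S^n\subseteq S'$". So $d(S_i,S')\to d(S,S')$, and $S$ is the $d$-limit of the net.

*Algebraicity.* Call $E\in Z$ *thin* if every $E^n$ is finite. For thin $E$ and a net as above, "$E^n\subseteq S_i$" eventually has the same truth value as "$E^n\subseteq S$". So thin points are $d$-finite.

Given $S\in Z$, choose one witness in (2) for each pair $t,u\in S$. Take any finite subset of $S$ containing a term of height $0$, and close it under these choices. The result is a thin member of $Z$, because each witness has greater height than its two arguments. These closures form a directed family with union $S$, and hence a Cauchy net with $d$-limit $S$. So $Z$ is algebraic.

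If $S$ is itself $d$-finite, then each $S^n$ lies in one of these closures. So the $d$-finite points are exactly the thin points.

*The topology.* Write $[t]=\{S\in Z:t\in S\}$. An open ball with thin centre $E$ is either $Z$ or of the form $\{S:E^n\subseteq S\}$, which is a finite intersection of sets $[t]$.

Conversely, if $S\in[t]$, choose a thin $E$ with $t\in E\subseteq S$. The ball $\{S':E^{h(t)}\subseteq S'\}$ contains $S$ and lies in $[t]$. So the sets $[t]$ generate the $d$-Scott topology.

*The retraction.* For $S\in Z$, let $\mathcal N_S$ be the family of open subsets of $X$ that contain some $U_t$ with $t\in S$. By (2), this is a filter. We show that it is completely prime.

Suppose $t\in S$ and $U_t\subseteq\bigcup_jO_j$, with each $O_j$ open. Put $t_0=t$, and choose $t_{k+1}=\langle t_k,t_k,x_k\rangle\in S$. The plays of these terms combine into one infinite play. So the sets $U_{t_k}$ form a neighbourhood base at some $y\in U_t$. Some $O_j$ contains $y$, and therefore contains some $U_{t_k}$.

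Since $X$ is sober, $\mathcal N_S$ is the filter of open neighbourhoods of a unique point $r(S)$. The map $r$ is continuous, because $r^{-1}[O]=\bigcup\{[t]:U_t\subseteq O\}$.

Finally, put $e(x)=\{t:x\in U_t\}$. Then $e(x)\in Z$, and $e$ is continuous because $e^{-1}[[t]]=U_t$. The terms $(x,V)$ show that $\mathcal N_{e(x)}$ is the filter of open neighbourhoods of $x$. Hence $re=\mathrm{id}_X$. ∎

### 5.2. Quasi-ideal models: part (2)

For a transitive relation $\prec$ on $Q$, an *ideal* is a $\prec$-directed set $I$ such that $q\prec r\in I$ implies $q\in I$. Let $\operatorname{Id}(Q)$ be the space of ideals, with basic open sets $\{I:q\in I\}$.

**Step 1. $\operatorname{Id}(Q)$ has a quasi-ideal model in which it is a $G_\delta$ set.**

Consider the usual ideal completion of the poset $Q^\sharp$. It is an algebraic domain whose finite elements are the principal ideals.

An order ideal of $Q^\sharp$ is principal exactly when its levels are bounded, since an element of maximal level must be its largest element. So this domain is quasi-ideal. Its non-finite elements form the $G_\delta$ set
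$$\bigcap_n\{J:J\text{ has an element of level}\ge n\}.$$

Let $J$ be non-principal, and let $I$ be its projection to $Q$. Then $I$ is $\prec$-directed. Given $q\in I$ and $m\in\omega$, there is $(r,n)\in J$ with $q\prec r$ and $n>m$. Hence $(q,m)\in J$, and also $(q',m)\in J$ for every $q'\prec q$.

So $I\in\operatorname{Id}(Q)$ and $J=I\times\omega$. Conversely, $I\times\omega$ is a non-principal order ideal for every $I\in\operatorname{Id}(Q)$. The map $I\mapsto I\times\omega$ matches the basic open sets, so it is a homeomorphism onto the space of non-finite elements.

**Step 2. A space that has a quasi-ideal model, or is domain-complete, is homeomorphic to some $\operatorname{Id}(Q)$.**

For a quasi-ideal model, let $Q$ be its set of finite elements with the strict order.

Now let $X=\bigcap_nG_n$, where $(G_n)$ is a decreasing sequence of open subsets of a domain. Let $Q=\{(a,n):a\in G_n\}$, with $(a,m)\prec(b,n)$ iff $a\ll b$ and $m<n$.

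For $x\in X$, the set $I_x=\{(a,n)\in Q:a\ll x\}$ is an ideal, by interpolation. The map $x\mapsto I_x$ is an embedding, because the sets $\{x\in X:a\ll x\}$ with $(a,n)\in Q$ form a base of $X$.

Given an ideal $I$, let $x$ be the supremum of its first coordinates. Its second coordinates are unbounded, so $x\in X$. Also $I\subseteq I_x$. If $(a,m)\in I_x$, then interpolation and directedness give $(b,n)\in I$ with $a\ll b$ and $m<n$. So $I=I_x$.

Steps 1 and 2 prove the first equivalence. Domain-complete spaces are convergence Choquet-complete [5, Proposition 9.1], so one implication remains.

**Step 3. A regular convergence Choquet-complete space $X$ is homeomorphic to some $\operatorname{Id}(Q)$.**

Construct $W_s$ and $p$ as in Lemma 3.1(b), from a strategy witnessing convergence Choquet-completeness. Let $Q$ consist of the pairs $(V,n)$ such that $V$ is open and $V\subseteq W_{p_n(x)}$ for some $x\in V$.

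For such a pair and each $k\le n$, formula (1) shows that $m_k(V)=\max p_k[V]$ exists and that $V\subseteq W_{m_k(V)}$. Put
$$(V,n)\prec(V',n')\iff\overline{V'}\subseteq V\text{ and }n<n'.$$

For fixed $x$ and $n$, every sufficiently small open neighbourhood $V$ of $x$ has $(V,n)\in Q$. By regularity, $I_x=\{(V,n)\in Q:x\in V\}$ is therefore an ideal, and $x\mapsto I_x$ is an embedding.

Let $I$ be any ideal. For each $k$, let $b_k$ be the least value of $m_k(V)$ over all $(V,n)\in I$ with $n\ge k$. As in Lemma 3.3, the $b_k$ are the initial segments of a single sequence $b$.

The sets $W_{b|k}$ form a neighbourhood base at some point $y$, and each of them contains a set occurring in $I$. So $y$ is a cluster point of the regular filter base $\{V:(V,n)\in I\}$. Hence $I\subseteq I_y$.

Conversely, let $(V,n)\in I_y$. Choose $k$ with $\overline{W_{b|k}}\subseteq V$, and then $(V',n')\in I$ with $V'\subseteq W_{b|k}$ and $n'>n$. Then $(V,n)\prec(V',n')$, so $(V,n)\in I$. Thus $I=I_y$. ∎

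### 5.3. The space $\omega_1$: part (3)

In the strong Choquet game on $\omega_1$, player $\alpha$ can stay inside the compact metrizable open set $[0,x_0]$. There $\alpha$ chooses $U_n$ of diameter less than $2^{-n}$ with $\overline{U_n}\subseteq V_n$. So $\omega_1$ is convergence Choquet-complete, and it has a quasi-ideal model by part (2). Its domain-completeness was already known [4].

Suppose that its topology is the $d$-Scott topology of a continuous Yoneda-complete quasi-metric $d$. Fix $n\ge1$.

For each $\gamma<\omega_1$, the open set $[0,\gamma]$ is the trace of a Scott-open set of formal balls. That set contains a ball $(x_\gamma,r_\gamma)\ll(\gamma,0)$ with $r_\gamma<1/n$, by [11, Proposition 2.4]. After increasing the radius slightly, we may assume that $r_\gamma$ is rational [11, Lemma 3.4].

The set $\{y:d(x_\gamma,y)\le r_\gamma\}$ is then a neighbourhood of $\gamma$ contained in $[0,\gamma]$. It contains $x_\gamma$ and has maximum $\gamma$. So $x_\gamma\le\gamma$, and the map $\gamma\mapsto(x_\gamma,r_\gamma)$ is injective.

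By Fodor's pressing-down lemma, $\{\gamma:x_\gamma<\gamma\}$ is nonstationary. Hence there is a closed unbounded set $C_n$ of limit ordinals on which $x_\gamma=\gamma$. For each $\gamma\in C_n$, there is $\delta<\gamma$ such that
$$d(\gamma,y)<1/n\quad\text{for all }y\in(\delta,\gamma].$$
By Fodor's lemma again, a single $\delta_n$ works for all $\gamma$ in an unbounded set $S_n\subseteq C_n$.

Choose $y>\sup_n\delta_n$. Then choose $\gamma>y$ that belongs to every $C_n$ and is a limit point of every $S_n$.

For each $n$, there is $\gamma'\in S_n$ with $y<\gamma'<\gamma$ and $d(\gamma,\gamma')<1/n$. Also $d(\gamma',y)<1/n$. Hence $d(\gamma,y)=0$, so every open set containing $\gamma$ contains $y$. This contradicts the fact that $\omega_1$ is $T_1$. ∎
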